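\documentclass[10pt,leqno,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[english]{babel}
\usepackage[totalheight=22 true cm, totalwidth=14 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{sit}[thm]{Situation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sH}{\mathscr H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\len}[1]{|#1|_\infty}
\newcommand{\wR}{\widetilde R}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Int}{Int}

\title{A short proof of the continuity of the radius of convergence of
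$p$-adic differential systems, in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a complete valued extension of $\Q_p$, with $|p|=1/p$. The Taylor
solutions of an analytic differential system over $k$ may stop converging long
before they meet a singularity. Their radius of convergence is therefore an
invariant of the system, which varies with the center of the expansion.
Baldassarri and Di Vizio \cite{BDV} regarded it as a function on a Berkovich
space and studied its continuity. We give a short proof of their continuity
theorem, and remove from it the restriction to dimension one. The setting is
theirs.

\begin{sit}\label{situation}
We fix an affine formal scheme $\cX=\Spf A$ over $k^\circ$ and an \'etale
morphism $x=(x_1,\dots,x_d):\cX\to\widehat\A^d_{k^\circ}$. We write
$X=\cM(\sA)$, with $\sA=A\otimes k$, for the generic fiber. On an analytic
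domain $U\subset X$ we consider an integrable system
\begin{equation}\label{eq:system}
\Sigma\;:\quad \partial_i\,\vec y=G_i\,\vec y\,,\qquad
\partial_i=\partial/\partial x_i\,,\quad i=1,\dots,d\,,
\end{equation}
whose $\mu\times\mu$ matrices $G_i$ are analytic and \emph{bounded} on $U$.
Boundedness is automatic when $U$ is affinoid.
\end{sit}

For $\al\in\N^d$ put $\len\al=\al_1+\dots+\al_d$ and
$\partial^{[\al]}=\partial^\al/\al!$. Differentiating (\ref{eq:system}) gives
$\partial^\al\vec y=G_\al\vec y$, where
\begin{equation}\label{eq:recursion}
G_{(0,\dots,0)}=I_\mu\,,\qquad G_{\al+1_i}=\partial_iG_\al+G_\al G_i\,,
\end{equation}
and $1_i$ is the $i$-th basis vector of $\N^d$. We set $G_{[\al]}=G_\al/\al!$.
The fundamental solution at a point $\xi\in U$ is the series
$\sum_\al G_{[\al]}(\xi)\,t^\al$ in $t=x-x(\xi)$, with coefficients in the
completed residue field $\sH(\xi)$. Its radius of convergence is
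\[
\wR(\xi,\Sigma)=\liminf_{\len\al\to\infty}|G_{[\al]}(\xi)|^{-1/\len\al}\,,
\]
the norm of a matrix being the largest norm of an entry.

After extension of scalars to $\sH(\xi)$ there is a canonical rational point
above $\xi$, and $x$ has a unique section through that point over the open unit
polydisk centered at $x(\xi)$. For $0<r<1$, the image of the closed polydisk of
radii $(r,\dots,r)$ is the \emph{disk} $D_\cX(\xi,r^+)\subset X_{\sH(\xi)}$. The
\emph{diameter} of $U$ at $\xi$ and the \emph{radius of convergence} of $\Sigma$
at $\xi$ are
\begin{align}
\delta_\cX(\xi,U)&=\sup\{\,r\in(0,1)\;:\;D_\cX(\xi,r^+)\subset U_{\sH(\xi)}\}\,,
\notag\\
R(\xi,\Sigma)&=\min\big(\wR(\xi,\Sigma),\delta_\cX(\xi,U)\big)\,.
\label{eq:radius}
\end{align}
We often shorten the notation to $\wR(\xi)$, $\delta(\xi)$ and $R(\xi)$.

\medskip
Our main result (theorem \ref{thm:main}) is that \emph{$\xi\mapsto R(\xi,\Sigma)$
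is continuous on $U$, for every affinoid domain $U\subset X$ and every $d$}. For
an arbitrary analytic domain we show that \emph{$R$ is upper (resp.\ lower)
semicontinuous at each point where $\delta$ is} (theorem \ref{thm:semi}). In
\cite{BDV}, upper semicontinuity is proved when $\delta$ is upper
semicontinuous, in particular on Laurent domains. Continuity is proved there at
the maximal point of certain Laurent domains, and, for $d=1$, on the affinoid
domains of the unit disk and on the affinoid neighborhoods of the maximal point
of $X$. All these statements are special cases of the two theorems. The variant
for analytic elements is treated in \S\ref{subsec:elements}.

The proof rests on the numbers
\[
a_n(\xi,r)=\max_{\len\al\le n}\;r^{\len\al}\sup_{D_\cX(\xi,r^+)}|G_{[\al]}|\,,
\qquad 0<r<\delta(\xi)\,,
\]
and on two inequalities, valid for all $n\ge1$, with $\omega=|p|^{1/(p-1)}$ and
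a constant $C$:
\[
\wR(\xi)\ge\frac{\omega\,r}{\big(|n!|\,a_n(\xi,r)\big)^{1/n}}\,,
\qquad\qquad
a_n(\xi,r)\le C\,n^{\mu-1}\quad\text{if }r<R(\xi)\,.
\]
They show that a lower bound for $R(\xi)$, as well as an upper bound, can be read
off from \emph{finitely many} of the matrices $G_{[\al]}$. Such a bound persists
in a neighborhood of $\xi$. Both inequalities are proved in full below.

\medskip
Continuity along the skeleton of an annulus, end points included, goes back to
Christol and Dwork \cite{CD}. In \cite{BDV} lower semicontinuity on the line is
reduced to their theorem. One passes to a maximally complete field, classifies
the points, and applies a transfer principle to the Shilov boundaries of suitable
neighborhoods. Baldassarri \cite{Ba} went on to treat curves by means of
semistable models. Pulita \cite{Pu}, Poineau and Pulita \cite{PP1} and Kedlaya
\cite{Ke2} proved much more on curves, namely that all the radii are continuous
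and controlled by a locally finite graph; our method says nothing about this. A
shorter proof for the first radius, for curves without boundary or overconvergent
connections, is given in \cite{PP2}. It relies on Thuillier's potential theory
and on the piecewise linearity of the radius on annuli. The present argument
needs no convexity, Frobenius, potential theory or structure theory of curves.

For $d>1$ we have not found theorem \ref{thm:main} in the literature. When $U=X$
it is a case of a conjecture made in the introduction of \cite{Ba}. A different
continuity statement, for the generic radius of a family of connections as a
function of the parameter, is used by Abe and Yu \cite[\S6.1]{AY}; we have not
compared the proofs.

\medskip
The ingredients have a long history. The second inequality is a weak form of the
Dwork--Robba bound \cite{DR}, \cite[IV.3]{DGS}. We prove it by the induction of
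Dwork and Robba, carried out directly in $d$ variables, so that the reduction to
a generic line of \cite{Ga} and \cite[\S4.2]{BDV} is not needed. The idea of
deducing upper semicontinuity from this bound comes from \cite{CD} and
\cite{BDV}. The first inequality is the easy half of the classical relation
between the radius and the spectral norm of the connection \cite{CD},
\cite[Chap.~6 and 9]{Ke1}. Our contribution is to notice that it gives lower
semicontinuity at once, provided the norms are taken on a disk of \emph{fixed}
radius $r$ around $\xi$, rather than at $\xi$ itself. (On the line, these norms
are the points $\lambda_\xi(r)$ of \cite[\S1]{Pu}.) Finally, our treatment of
$\delta$ is a relative version of the argument by which \cite[3.1]{BDV} shows
that $\delta>0$.

\section{Generalities and notation}

We write USC and LSC for upper and lower semicontinuous. Legendre's formula for
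the valuation of $n!$ gives
\[
|\al!|\ge\omega^{\len\al}\,,\qquad \lim_{n\to\infty}|n!|^{1/n}=\omega\,.
\]

\subsection{Systems on a closed disk}\label{subsec:disk}

Let $K$ be a complete valued extension of $k$, let $0<r<1$, and let
$K\{r^{-1}t\}$ be the algebra of power series in $t=(t_1,\dots,t_d)$ converging
on the closed polydisk $D^d_K(0,r^+)$. Here $\partial_i=\partial/\partial t_i$.
The Gauss norm $|\sum u_\be t^\be|_r=\max|u_\be|r^{\len\be}$ is multiplicative,
equals the supremum norm, and satisfies
\begin{equation}\label{eq:cauchy}
|\partial^{[\al]}u|_r\le r^{-\len\al}\,|u|_r\,.
\end{equation}

Consider an integrable system with matrices $G_i\in M_\mu(K\{r^{-1}t\})$.
Integrability means that the operators
\[
L_i:H\longmapsto\partial_iH+HG_i
\]
on $M_\mu(K\{r^{-1}t\})$ commute, and (\ref{eq:recursion}) reads
$G_\al=L^\al(I_\mu)$. The formal solution $Y=\sum_\al G_{[\al]}(0)t^\al$
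satisfies $\partial^{[\al]}Y=G_{[\al]}Y$. We denote its radius of convergence by
$\wR$, and put
\[
a_n=\max_{\len\al\le n}|G_{[\al]}|_r\,r^{\len\al}\ \ge 1\,.
\]
If $M\ge1$ bounds all the $|G_i|_r$, then $L_i$ has operator norm at most $M/r$.
Hence
\begin{equation}\label{eq:crude}
|G_\al|_r\le(M/r)^{\len\al}\,,\qquad a_n\le(M/\omega)^n\,.
\end{equation}

\subsection{Moving the center of the disk}\label{subsec:center}

We return to situation \ref{situation}, and fix $M\ge1$ bounding all the $G_i$
on $U$. Let $\xi\in U$ and $0<r<\delta(\xi)$. The restriction to
$D_\cX(\xi,r^+)$ of an analytic function $f$ on $U$ is its Taylor series
$\sum_\be(\partial^{[\be]}f)(\xi)\,t^\be\in\sH(\xi)\{r^{-1}t\}$. Its Gauss norm
is
\begin{equation}\label{eq:gauss}
|f|_{\xi,r}=\max_\be|(\partial^{[\be]}f)(\xi)|\,r^{\len\be}\ \le\ \|f\|_U\,,
\end{equation}
where $\|~\|_U$ is the supremum on $U$. In particular:
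\begin{itemize}
\item[(a)] for $0<r<\delta(\xi)$, the Taylor series of the $G_i$ at $\xi$ form
an integrable system over $\sH(\xi)\{r^{-1}t\}$, with $|G_i|_{\xi,r}\le M$;
\item[(b)] the functions $\xi\mapsto|(\partial^{[\be]}G_\al)(\xi)|$ are
continuous.
\end{itemize}
For the system in (a), the number $\wR$ of \S\ref{subsec:disk} is $\wR(\xi)$, and
$a_n$ is $a_n(\xi,r)$.

\begin{lemma}\label{lemma:an}
For $0<r<\rho<1$, the function $\xi\mapsto a_n(\xi,r)$ is continuous on the
subspace $U_\rho=\{\xi\in U:\delta(\xi)>\rho\}$.
\end{lemma}

\begin{proof}
By (\ref{eq:crude}) at radius $\rho$, we have for all $\xi\in U_\rho$
\[
|(\partial^{[\be]}G_\al)(\xi)|\,r^{\len\be}\le(M/\rho)^{\len\al}(r/\rho)^{\len\be}\,.
\]
The right side does not depend on $\xi$ and tends to $0$ as $\len\be\to\infty$.
So $\xi\mapsto|G_\al|_{\xi,r}$ is a uniform limit of maxima of finitely many
continuous functions.
\end{proof}

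\section{Continuity of $\xi\mapsto\delta_\cX(\xi,U)$ for $U$ an affinoid domain}
\label{sec:diameter}

This section does not involve $\Sigma$. For a disk with holes in the line it can
be replaced by the explicit formula (\ref{eq:line}).

We recall the notion of relative interior \cite[2.5.1, 2.5.7]{Be}. Let
$W=\cM(\sC)\to U=\cM(\sB)$ be a morphism of affinoid spaces. A point $w\in W$
lies in $\Int(W/U)$ if there is an admissible epimorphism of $\sB$-algebras
\begin{equation}\label{eq:presentation}
\sB\{\rho_1^{-1}T_1,\dots,\rho_m^{-1}T_m\}\longrightarrow\sC\,,\qquad
T_j\longmapsto h_j\,,
\end{equation}
with $|h_j(w)|<\rho_j$ for all $j$. If the morphism factors through an affinoid
space $Z$, then $\Int(W/U)\subset\Int(W/Z)$ \cite[2.5.8\,(iii)]{Be}. If $W$ is an
affinoid domain in $Z$, then $\Int(W/Z)$ is the topological interior of $W$ in
$Z$ \cite[2.5.13\,(ii)]{Be}.

\begin{prop}\label{prop:diameter}
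If $U=\cM(\sB)$ is an affinoid domain in $X$, then $\delta$ is continuous on $U$.
\end{prop}

\begin{proof}
Since $x$ is \'etale, the operators $\partial^{[\be]}$ preserve $A$. So, for
$0<r<1$, the homomorphism $f\mapsto\sum_\be\partial^{[\be]}(f)\,t^\be$ from $\sA$
to $\sB\{r^{-1}t\}$ defines a morphism
\[
\sigma_r:U\times D^d_k(0,r^+)\longrightarrow X\,.
\]
On the zero section it is the inclusion of $U$. On the fiber
$D^d_{\sH(\xi)}(0,r^+)$ over $\xi$ it is the parametrization of
$D_\cX(\xi,r^+)$, followed by the projection to $X$. Thus $\delta(\xi)$ is the
supremum of the $r$ for which $\sigma_r$ maps that fiber into $U$.

\smallskip
\emph{Upper semicontinuity.} For $0<r\le1$, we claim that $\delta(\xi)\ge r$ if
and only if
\[
|(\partial^{[\be]}f)(\xi)|\,r^{\len\be}\le\|f\|_U
\qquad\text{for all }f\in\sB,\ \be\in\N^d\,.
\]
Necessity follows from (\ref{eq:gauss}). Conversely, these inequalities show that
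for $s<r$ the Taylor expansion $\sA\to\sH(\xi)\{s^{-1}t\}$ extends to a bounded
homomorphism on $\sB$. Hence $\sigma_s$ maps the fiber over $\xi$ into $U$. This
proves the claim, and the claim shows that $\{\delta\ge r\}$ is closed.

\smallskip
\emph{Lower semicontinuity.} Let $0<s<r<\delta(\xi)$. Then
$W=\sigma_r^{-1}(U)=\cM(\sC)$ is an affinoid domain in $Z=U\times D^d_k(0,r^+)$,
which contains the zero section and the whole fiber over $\xi$. Restriction to
the zero section is a bounded $\sB$-homomorphism $e:\sC\to\sB$. Choose any
admissible epimorphism (\ref{eq:presentation}). Its composite with $e$ is
bounded, so $T_j\mapsto T_j-e(h_j)$ is an automorphism of the Banach algebra
$\sB\{\rho^{-1}T\}$. We may therefore assume that $e(h_j)=0$ for all $j$.

On the fiber over $\xi$, the function $h_j$ is now a power series without
constant term, of Gauss norm at most $\rho_j$. Hence $|h_j|\le(s/r)\rho_j<\rho_j$
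on the subdisk of radius $s$ of that fiber. This subdisk thus lies in
$\Int(W/U)$, and so in the topological interior $W^\circ$ of $W$ in $Z$. The
compact set $\big(U\times D^d_k(0,s^+)\big)\setminus W^\circ$ then projects onto
a closed subset of $U$ which misses $\xi$. Outside that subset we have
$\delta\ge s$.
\end{proof}

\section{Two estimates and the continuity of $\xi\mapsto R(\xi,\Sigma)$}

The two estimates concern a system on a single closed disk, in the notation of
\S\ref{subsec:disk}.

\subsection{The trivial estimate of order $n$}

For $n=1$ the following is the usual ``trivial estimate'' \cite[3.2]{BDV}.

\begin{prop}\label{prop:lower}
For every $n\ge1$ we have $\wR\ge\omega\,r\,(|n!|\,a_n)^{-1/n}$.
\end{prop}

\begin{proof}
Put $\lambda=(|n!|\,a_n)^{1/n}/r$. Since $L_i^n(H)\,Y=\partial_i^n(HY)$, the
Leibniz rule gives
\[
L_i^n(H)=n!\sum_{m=0}^n\partial_i^{[n-m]}(H)\,G_{[m1_i]}\,.
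\]
By (\ref{eq:cauchy}), the operator norm of $L_i^n$ is at most $\lambda^n$. Write
$\al=n\be+\gamma$ with $0\le\gamma_i<n$. Then $G_\al=L^{n\be}(G_\gamma)$, and
$\gamma$ takes finitely many values. So $|G_\al|_r\le c\,\lambda^{\len\al}$ with
$c$ independent of $\al$. It follows that
$|G_{[\al]}(0)|\le c\,(\lambda/\omega)^{\len\al}$, whence
$\wR\ge\omega/\lambda$.
\end{proof}

\subsection{The Dwork--Robba estimate}

\begin{prop}\label{prop:upper}
If $r<\wR$, then $a_n\le n^{\mu-1}a_{\mu-1}$ for every $n\ge1$.
\end{prop}

Let $F$ be the fraction field of $K\{r^{-1}t\}$. The absolute value $|~|_r$ and
the derivations $\partial_i$ extend to $F$. With new variables
$z=(z_1,\dots,z_d)$, consider the ring homomorphism
\[
\tau:F\longrightarrow F[[z]]\,,\qquad
\tau(u)=\sum_\al\partial^{[\al]}(u)\,z^\al\,.
\]
It satisfies $\partial\tau(u)/\partial z_i=\tau(\partial_iu)$. On $F[[z]]$ we use
the submultiplicative seminorms
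\[
\Big\|\sum_\al f_\al z^\al\Big\|_n=\max_{\len\al\le n}|f_\al|_r\,r^{\len\al}\,.
\]
Let $\Gamma$ be the set of series $g$ with constant term $1$ and $\|g\|_n\le1$
for all $n$. It is a multiplicative group, since $g^{-1}=\sum_{j\ge0}(1-g)^j$.
Multiplication by an element of $\Gamma$ therefore preserves every $\|~\|_n$. By
(\ref{eq:cauchy}) we have $\tau(u)/u\in\Gamma$ for all nonzero
$u\in K\{r^{-1}t\}$, and hence for all $u\in F^\times$.

\begin{lemma}\label{lemma:DR}
If $f=\sum_{j=0}^m c_j\,\tau(u_j)$ with $c_j,u_j\in F$, then
$\|f\|_n\le n^m\|f\|_m$ for every $n\ge1$.
\end{lemma}

\begin{proof}
We use induction on $m$. We may suppose that $f\ne0$ and, after renumbering, that
$u_0\ne0$. Multiplication by $u_0/\tau(u_0)\in\Gamma$ changes neither side of the
inequality, and turns $f$ into $\sum_jc_ju_0\,\tau(u_j/u_0)$. So we may assume
that $u_0=1$.

If $m=0$, then $f$ is constant and we are done. If $m>0$, the induction
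hypothesis applies to each
$\partial f/\partial z_i=\sum_{j=1}^mc_j\,\tau(\partial_iu_j)$. Given $\al$ with
$0<\len\al\le n$, choose $i$ with $\al_i>0$. The coefficient of $z^{\al-1_i}$ in
$\partial f/\partial z_i$ is $\al_if_\al$, and the $p$-adic absolute value of
$\al_i$ is at least $1/n$. Therefore
\[
|f_\al|_r\,r^{\len\al}
\le n\,r\,\Big\|\frac{\partial f}{\partial z_i}\Big\|_n
\le n^m\,r\,\Big\|\frac{\partial f}{\partial z_i}\Big\|_{m-1}
\le n^m\,\|f\|_m\,.
\]
The constant term of $f$ obviously satisfies the same bound.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:upper}]
As $r<\wR$, the entries of $Y$ lie in $K\{r^{-1}t\}$. As $Y(0)=I_\mu$, the matrix
$Y$ is invertible over $F$. So
\[
\sum_\al G_{[\al]}\,z^\al=\tau(Y)\,Y^{-1}\,,
\]
and the lemma applies to each entry of this matrix, with $m=\mu-1$.
\end{proof}

\subsection{Continuity of $\xi\mapsto R(\xi,\Sigma)$}

\begin{thm}\label{thm:semi}
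In situation \ref{situation}, if $\delta$ is USC (resp.\ LSC) at a point
$\xi\in U$, then $R$ is USC (resp.\ LSC) at $\xi$.
\end{thm}

\begin{proof}
Put $C=(M/\omega)^{\mu-1}$. Proposition \ref{prop:upper} and (\ref{eq:crude})
give
\begin{equation}\label{eq:growth}
a_n(\eta,r)\le C\,n^{\mu-1}\qquad
\text{for all }\eta\in U,\ \ 0<r<R(\eta),\ \ n\ge1\,.
\end{equation}

\emph{Upper semicontinuity.} Let $r>R(\xi)$. We show that $R\le r$ near $\xi$.
If $\delta(\xi)<r$, this follows from the hypothesis on $\delta$. Otherwise
$\wR(\xi)<r$, so $|G_{[\al]}(\xi)|r^{\len\al}$ grows exponentially along some
sequence of indices $\al$. We can thus fix $\al\ne0$ such that the inequality
\[
|G_{[\al]}(\eta)|\,r^{\len\al}>C\,\len\al^{\mu-1}
\]
holds at $\eta=\xi$. It then holds for all $\eta$ near $\xi$, and by
(\ref{eq:growth}) it forces $R(\eta)\le r$.

\smallskip
\emph{Lower semicontinuity.} Let $0<s<R(\xi)$. We show that $R>s$ near $\xi$.
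Choose $s<r<\rho<R(\xi)$. By (\ref{eq:growth}),
$(|n!|\,a_n(\xi,r))^{1/n}$ tends to $\omega$. We can thus fix $n$ such that the
inequality
\[
\omega\,r\,\big(|n!|\,a_n(\eta,r)\big)^{-1/n}>s
\]
holds at $\eta=\xi$. The set $U_\rho$ is a neighborhood of $\xi$ by the
hypothesis on $\delta$. By lemma \ref{lemma:an}, the inequality holds for all
$\eta$ in a smaller neighborhood. For such $\eta$ we have $\delta(\eta)>\rho>s$,
and $\wR(\eta)>s$ by proposition \ref{prop:lower}.
\end{proof}

Together with proposition \ref{prop:diameter}, this proves our main result.

\begin{thm}\label{thm:main}
In situation \ref{situation}, let $U$ be any affinoid domain in $X$. Then the
function $\xi\mapsto R(\xi,\Sigma)$ is continuous on $U$.\qed
\end{thm}

\subsection{Analytic elements}\label{subsec:elements}

Let $U$ again be any analytic domain, and let $\overline U$ be its closure in
$X$. An \emph{analytic element} on $U$ is a uniform limit on $U$ of quotients
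$f/g$, where $f,g\in\sA$ and $g$ has no zero on $\overline U$. Such a function is
bounded, because $\overline U$ is compact. Under the hypotheses of the next
statement, upper semicontinuity is \cite[4.12]{BDV}.

\begin{cor}\label{cor:elements}
Suppose that the entries of the $G_i$ are analytic elements on $U$, and that
$\delta$ extends continuously to $\overline U$. Then formula (\ref{eq:radius}),
read as $R=0$ where $\delta=0$, defines a continuous function on $\overline U$.
\end{cor}

\begin{proof}
Let $V$ be the open subset $\{\delta>0\}$ of $\overline U$. For a quotient
$h=f/g$ as above, the inequality
\[
|(\partial^{[\be]}h)(\xi)|\,\delta(\xi)^{\len\be}\le\|h\|_U
\]
holds on $U$ by (\ref{eq:gauss}), and so on $\overline U$ by continuity. Now let
$h$ be an analytic element, and apply this inequality to the differences of
quotients approximating $h$. We see that their derivatives of any given order
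converge uniformly on each set $\{\delta>\rho\}$, $\rho>0$. This defines
$(\partial^{[\be]}h)(\xi)\in\sH(\xi)$ for $\xi\in V$, and the inequality remains
true. Moreover, any polynomial in the derivatives of analytic elements has a
continuous absolute value on $V$. In particular the integrability relations, and
all their derivatives, pass to $V$ from its dense subset $U\cap V$.

So properties (a) and (b) of \S\ref{subsec:center} hold on $V$. The proofs of
lemma \ref{lemma:an} and theorem \ref{thm:semi} use nothing else about $U$, and
hence $R$ is continuous on $V$. At a point where $\delta$ vanishes, continuity
follows from $0\le R\le\delta$.
\end{proof}

\section{The one-dimensional case}

For $d=1$, theorem \ref{thm:main} applies to the affinoid domains of
$D_k(0,1^+)$, which gives \cite[5.3]{BDV}, and to the affinoid neighborhoods of
the maximal point of $X$, which gives \cite[5.4]{BDV}. In the basic case where
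$\cX=\widehat\A^1_{k^\circ}$ and $U$ is obtained from a disk $D_k(b_0,r_0^+)$ by
removing finitely many open subdisks $D_k(b_j,r_j^-)$, with all centers in $k$,
one has
\begin{equation}\label{eq:line}
\delta(\xi)=\min\big(r_0,\ \min_{j\ge1}|x(\xi)-b_j|\big)\,.
\end{equation}
This function is visibly continuous, so theorem \ref{thm:semi} alone gives the
continuity of $R$.

Finally, let $U$ be the open annulus $r_1<|x|<r_2$, with $0<r_1<r_2\le1$, and let
the coefficients of $\Sigma$ be analytic elements on $U$. Here
$\delta(\xi)=|x(\xi)|$, which extends continuously to $\overline U$. Let $t_r$ be
the maximal point of $D_k(0,r^+)$. Then $r\mapsto t_r$ is a continuous path
$[r_1,r_2]\to\overline U$, and corollary \ref{cor:elements} shows that
\[
r\longmapsto\min\big(r,\wR(t_r,\Sigma)\big)
\]
is continuous on the closed interval $[r_1,r_2]$. This is the theorem of Christol
and Dwork \cite{CD}, in the form \cite[5.1]{BDV}.

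\begin{thebibliography}{DGS}

\bibitem[AY]{AY}
T.~Abe and H.~Yu, \emph{A Lefschetz fixed-point formula for moduli of
isocrystals}, arXiv:2612.37293.

\bibitem[Ba]{Ba}
F.~Baldassarri, \emph{Continuity of the radius of convergence of differential
equations on $p$-adic analytic curves}, Invent. Math. \textbf{182} (2010),
513--584.

\bibitem[BDV]{BDV}
F.~Baldassarri and L.~Di Vizio, \emph{Continuity of the radius of convergence of
$p$-adic differential equations on Berkovich analytic spaces}, arXiv:0709.2008.

\bibitem[Be]{Be}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over
non-Archimedean fields}, Math. Surveys and Monographs \textbf{33}, Amer. Math.
Soc., 1990.

\bibitem[CD]{CD}
G.~Christol and B.~Dwork, \emph{Modules diff\'erentiels sur des couronnes}, Ann.
Inst. Fourier \textbf{44} (1994), 663--701.

\bibitem[DGS]{DGS}
B.~Dwork, G.~Gerotto and F.~J. Sullivan, \emph{An introduction to
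$G$-functions}, Ann. of Math. Studies \textbf{133}, Princeton Univ. Press, 1994.

\bibitem[DR]{DR}
B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for solutions of
homogeneous linear differential equations}, Trans. Amer. Math. Soc.
\textbf{259} (1980), 559--577.

\bibitem[Ga]{Ga}
F.~Gachet, \emph{Structure fuchsienne pour des modules diff\'erentiels sur une
polycouronne ultram\'etrique}, Rend. Sem. Mat. Univ. Padova \textbf{102} (1999),
157--218.

\bibitem[Ke1]{Ke1}
K.~S. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Studies in
Advanced Math. \textbf{125}, Cambridge Univ. Press, 2010.

\bibitem[Ke2]{Ke2}
K.~S. Kedlaya, \emph{Local and global structure of connections on
nonarchimedean curves}, Compos. Math. \textbf{151} (2015), 1096--1156.

\bibitem[PP1]{PP1}
J.~Poineau and A.~Pulita, \emph{The convergence Newton polygon of a $p$-adic
differential equation II: Continuity and finiteness on Berkovich curves}, Acta
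Math. \textbf{214} (2015), 357--393.

\bibitem[PP2]{PP2}
J.~Poineau and A.~Pulita, \emph{Continuity and finiteness of the radius of
convergence of a $p$-adic differential equation via potential theory}, J. Reine
Angew. Math. \textbf{707} (2015), 125--147.

\bibitem[Pu]{Pu}
A.~Pulita, \emph{The convergence Newton polygon of a $p$-adic differential
equation I: Affinoid domains of the Berkovich affine line}, Acta Math.
\textbf{214} (2015), 307--355.

\end{thebibliography}

\end{document}
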